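\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathptmx}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\F{\mathrm{F}}

\begin{document}

\title[Nonlinear rotations as products of reflections]
{Nonlinear rotations on a lattice\\ as products of two reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alwani and Vivaldi proved that, for a two-parameter family of invertible maps of
$\Z^2$, a parity condition on the parameters decides whether a set of points of
full density is periodic or escapes to infinity.
We give a short elementary proof, which applies to every orbit and therefore also
settles their conjecture.
The first-return map is a product of two piecewise reflections, and a Euclidean
algorithm on the parameters reduces the problem to three cases that are solved by
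inspection.
\end{abstract}
\maketitle

\section{Introduction}\label{section:Introduction}

An orbit of an invertible map of a lattice either closes up or leaves every bounded
region. It can be hard to tell which, even for a discrete version of a rotation,
because there are no invariant curves to confine the motion.

The study of area-preserving maps on lattices goes back to Rannou \cite{Rannou}.
For linear rotations with round-off, all orbits are conjectured to be periodic, but
this is known only for a few angles; see
\cite{LowensteinHatjispyrosVivaldi,AkiyamaPetho}.
Bounded and unbounded orbits of twist maps with a discontinuous kick have been
investigated in \cite{ZhangVivaldi,ArnoldZharnitsky,ArnoldEtAl}.

Our subject is the invertible map $\mathcal{F}$ of $\Z^2$ given by
\begin{equation}\label{eq:Map}
\begin{array}{rcl}
y_{t+1}&=&y_t-\mathrm{sign}(x_t)\\
x_{t+1}&=&x_t+\alpha y_{t+1}+\beta
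\end{array}
\qquad
\mathrm{sign}(x)=
\begin{cases}
1 & \mbox{if } x\geqslant 0\\
-1& \mbox{if } x<0,
\end{cases}
\end{equation}
with integer parameters $0\leqslant\beta<\alpha$. It models the motion within the
islands of the discrete twist map of Zhang and Vivaldi \cite{ZhangVivaldi}.
Let $\F$ be its first-return map to the ray $\Z_+=\{(x,0):x\geqslant 0\}$, which we
identify with the non-negative integers, and let
$$
\overline\alpha=\frac{\alpha}{\gcd(\alpha,2\beta)}.
$$
Alwani and Vivaldi \cite[theorem 1]{AlwaniVivaldi} proved that, for odd
$\overline\alpha$, the points of period $\overline\alpha$ under $\F$ have full
density, and that, for even $\overline\alpha$, the escape orbits have full density.
They compare the symbolic dynamics of $\F$ with that of a spatially periodic model,
and evaluate the accumulated error by means of second moments and Sturmian words.

We shall prove the following stronger statement, which is the conjecture formulated
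in \cite[section 1]{AlwaniVivaldi}.

\begin{theorem}\label{thm:Main}
For odd $\overline\alpha$, every orbit of $\mathcal{F}$ is periodic, and all but
finitely many orbits have minimal period $\overline\alpha$ under $\F$.
For even $\overline\alpha$, every orbit of $\mathcal{F}$ escapes to infinity in both
time directions.
\end{theorem}

The exceptional points form a finite set, so the theorem of \cite{AlwaniVivaldi}
follows, whether density is measured on the ray or in the plane.

The proof is self-contained and involves no approximation.
In section \ref{section:FirstReturnMap} we write $\F$ as a product of two
involutions, each of which reflects the intervals of a partition of the half-line.
In section \ref{section:Graph} we represent the orbits as the components of a graph,
which depends on the integers $a=2\beta$ and $b=\alpha-2\beta$.
Section \ref{section:ThreeIntervals} contains the main step, a lemma about two
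overlapping reflections. In section \ref{section:Orbits} we use it to replace $b$ by
$|b-2a|$, or $a$ by $|a-2b|$, until we reach $ab=0$ (periodicity) or $a=b$ (escape).

The idea for this reduction comes from the work of Hooper \cite{Hooper:08,Hooper:14}
on the translation surface obtained by gluing the convex hull of
$\{(n,n^2):n\in\Z\}$ to its image under a half-turn. From the affine symmetries of
this surface he deduced that, in a rational direction, either the flow is completely
periodic or the surface decomposes into infinite strips. The end-points of our two
partitions are the values of $\frac12(\alpha Y+(\alpha-2\beta)X)$ at the vertices
$(X,Y)=(\pm n,n^2)$, so proposition \ref{prop:F} exhibits $\F$ as a return map of such
a flow. This link does not seem to have been noticed. Given the link, the alternative
between periodicity and escape could also be derived from Hooper's results. We do not
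use them: our two substitutions are a combinatorial form of his symmetries, which we
establish directly, and in a way that also yields the period.

The finite analogues of our graphs are the meanders of Dergachev and Kirillov
\cite{DergachevKirillov}, which compute the index of seaweed Lie algebras. For
reductions of Euclidean type in that setting, see Panyushev \cite{Panyushev}.

\section{First-return map}\label{section:FirstReturnMap}

In this section we factor $\F$ into two involutions.
Throughout the paper, an \textit{interval} is a real interval $[c,d]$ with integer
end-points, possibly of length zero, and its \textit{reflection} is the map
$z\mapsto c+d-z$. We let reflections act on the set
$$
\Omega=(\Z+\tfrac14)\cup(\Z+\tfrac34),
$$
which contains no end-points. A reflection exchanges the two halves of this union,
and so it has no fixed point in $\Omega$.

For $n\geqslant 0$ define
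\begin{equation}\label{eq:uv}
u_n=\sum_{i=1}^{n}(i\alpha-\beta),
\hskip 40pt
v_n=\sum_{i=0}^{n-1}(i\alpha+\beta).
\end{equation}
Both sequences start at $0$, are non-decreasing, and tend to infinity.
Let $U$ be the involution of the positive points of $\Omega$ which reflects each
interval $[u_n,u_{n+1}]$, and let $V$ be the one which reflects each interval
$[v_n,v_{n+1}]$.

\begin{proposition}\label{prop:F}
Every orbit of $\mathcal{F}$ meets $\Z_+$. In the coordinate $z=x+\frac14$, we have
$\F=V\circ U$.
\end{proposition}

\begin{proof}
While $\mathrm{sign}(x_t)$ is constant, $x_t$ is a quadratic polynomial in $t$ whose
leading coefficient has the opposite sign. Hence every orbit passes at some time from
$x<0$ to $x\geqslant 0$. On arrival we have $\alpha y+\beta>0$, so that
$y\geqslant 0$. Then $y$ descends to $0$ in unit steps, during which $x$ does not
decrease, and the orbit reaches $\Z_+$.

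Now use the coordinates $(z,y)$, noting that the sign of $z$ is $\mathrm{sign}(x)$.
Start from $(z,0)$, with $u_m<z<u_{m+1}$. The orbit visits the points
$$
(z-u_t,\,-t),\qquad t=0,\ldots,m+1,
$$
of which only the last has negative abscissa. The next $m$ steps raise $y$ to $-1$,
and move the abscissa further left by $(m\alpha-\beta)+\cdots+(\alpha-\beta)=u_m$.
We arrive at $(-w,-1)$, where $w=u_m+u_{m+1}-z=U(z)$.

Let $v_n<w<v_{n+1}$. The orbit continues through the points
$$
(v_t-w,\,t-1),\qquad t=0,\ldots,n+1,
$$
of which only the last has positive abscissa. The next $n$ steps lower $y$ to $0$,
and move the abscissa further right by $((n-1)\alpha+\beta)+\cdots+\beta=v_n$.
We arrive at $(v_n+v_{n+1}-w,0)=(V(w),0)$, and no intermediate point lies on the ray.
\end{proof}

\section{The orbit graph}\label{section:Graph}

In this section we restate the problem in terms of a graph.
Replacing $\beta$ by $\alpha-\beta$ exchanges the sequences (\ref{eq:uv}). Hence it
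inverts $\F$, while leaving $\overline\alpha$ unchanged. So we may assume that
$2\beta\leqslant\alpha$, and we put
\begin{equation}\label{eq:ab}
a=2\beta,\qquad b=\alpha-2\beta,\qquad\mbox{so that}\qquad
\overline\alpha=\frac{a+b}{\gcd(a,b)}.
\end{equation}
From (\ref{eq:uv}) we find $u_n-v_n=nb$ and $v_{n+1}-u_n=(2n+1)a/2$. Thus the two
sequences interlace, and they cut the half-line into consecutive intervals
$\Delta_{2n}=[v_n,u_n]$ and $\Delta_{2n+1}=[u_n,v_{n+1}]$, of lengths
\begin{equation}\label{eq:Lengths}
|\Delta_j|=
\begin{cases}
ja/2 & j \mbox{ odd}\\
jb/2 & j \mbox{ even}
\end{cases}
\hskip 30pt j=0,1,2,\ldots
\end{equation}
We call $\Delta_j\cup\Delta_{j+1}$ the $j$th \textit{block}. The map $U$ reflects the
blocks with $j$ odd, and $V$ those with $j$ even.

From now on, a \textit{pair} $(a,b)$ consists of two non-negative integers, not both
zero, with $a$ even. Every pair defines intervals and blocks via (\ref{eq:Lengths}).
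The \textit{orbit graph} $\Gamma(a,b)$ has the positive points of $\Omega$ as
vertices, and each block contributes one edge between any two of its vertices which
are exchanged by its reflection (figure \ref{fig:Graph}). Double edges may occur, but
loops do not. Each vertex lies in exactly two blocks, so each component is a cycle or
a doubly infinite path.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[->] (0,0) -- (7.5,0);
\foreach \x in {0,1,2,5,7} \draw[dotted] (\x,-0.2) -- (\x,1.3);
\node at (0.5,1.1) {$\Delta_1$};
\node at (1.5,1.1) {$\Delta_2$};
\node at (3.5,1.1) {$\Delta_3$};
\node at (6,1.1) {$\Delta_4$};
\draw[thick] (0.25,0) arc (180:0:0.75);
\draw[thick] (0.75,0) arc (180:0:0.25);
\draw[thick] (4.25,0) arc (180:0:0.25);
\draw[thick] (0.25,0) arc (180:360:0.25);
\draw[thick] (1.25,0) arc (180:360:1.75);
\draw[thick] (1.75,0) arc (180:360:1.25);
\foreach \x in {0.25,0.75,...,6.75} \fill (\x,0) circle (1.3pt);
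\end{tikzpicture}
\caption{\label{fig:Graph}\rm\small
A cycle of $\Gamma(2,1)$, representing the orbit $0\mapsto4\mapsto1\mapsto0$ of $\F$
for $\alpha=3$ and $\beta=1$. The edges of $U$ are drawn above the line, and those of
$V$ below it.}
\end{figure}

Along a component, the edges alternate between $U$ and $V$, and the vertices between
$\Z+\frac14$ and $\Z+\frac34$. By proposition \ref{prop:F}, the components therefore
correspond one-to-one to the orbits of $\F$, and \textit{the cycles with $2T$ vertices
correspond to the orbits of minimal period $T$}.

\section{Three intervals}\label{section:ThreeIntervals}

In this section we examine the edges contributed by two successive blocks.
Let $I,J,K$ be consecutive intervals of lengths $r,\ell,s$, with $h=r+s>0$.
Let $G_\ell$ be the graph on the points of $\Omega$ in $I\cup J\cup K$ whose edges
are given by the reflection $\lambda$ of $I\cup J$ and the reflection $\rho$ of
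$J\cup K$. The \textit{inner} vertices, those in $J$, have degree $2$, and the
remaining \textit{outer} vertices have degree $1$.

We keep $r$ and $s$ fixed, and we identify the outer vertices for different values of
$\ell$ by translating $I$ and $K$. For an outer vertex $z$, let $z^*$ be its image
under the reflection of the interval, $I$ or $K$, which contains it.

\begin{lemma}\label{lemma:Key}
Each component of $G_\ell$ is a path joining two outer vertices. Suppose that $z$ and
$w$ are joined by a path with $k$ inner vertices.
\begin{enumerate}
\item[i)] If $\ell\geqslant h$, then $z$ and $w$ are joined in $G_{\ell-h}$ by a path
with $k-2$ inner vertices.
\item[ii)] If $\ell<h$, then $z^*$ and $w^*$ are joined in $G_{h-\ell}$ by a path
with $2-k$ inner vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Measure positions from the midpoint of $I$. Then
$$
J=[\tfrac r2,\tfrac r2+\ell],\hskip 30pt
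\lambda(z)=\ell-z,\hskip 30pt
\rho(z)=\ell+h-z.
$$
The edges of a component alternate between $\lambda$ and $\rho$, and
$\rho\circ\lambda$ is the translation by $h$. So there are no cycles, and the first
assertion follows.

Give an outer vertex $z$ the \textit{label} $\theta(z)=z$ if $z\in I$, and
$\theta(z)=\rho(z)$ if $z\in K$. The intervals $I=[-\frac r2,\frac r2]$ and
$\rho(K)=[\frac r2,\frac r2+s]$ are adjacent, have total length $h$, and do not
depend on $\ell$. Hence the labels are distinct modulo $h$, and do not depend on
$\ell$ either.

Consider the path from $z$ to $w$, and the set
$$
S=\{\theta(z),\,\ell-\theta(z)\}+h\Z.
$$
This set contains $z$ and is invariant under $\lambda$ and $\rho$, so it contains the
whole path, as well as $\theta(w)$. Since $\theta(w)\not\equiv\theta(z)$, we obtain
\begin{equation}\label{eq:Pairing}
\theta(z)+\theta(w)\equiv\ell \pmod h,
\end{equation}
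and this congruence determines $w$ from $z$. Moreover, $S$ consists of the two residue
classes which label the ends of the path, so different paths have disjoint sets $S$.
It follows that the inner vertices of our path are precisely the points of $S\cap J$.

i) Replacing $\ell$ by $\ell-h$ preserves (\ref{eq:Pairing}) and $S$. It removes from
$J$ an interval of length $h$, which contains exactly two points of $S$.

ii) The midpoints of $I$ and $\rho(K)$ are $0$ and $h/2$, so the map $z\mapsto z^*$
changes the sign of every label modulo $h$. By (\ref{eq:Pairing}), $z^*$ and $w^*$
are joined in $G_{h-\ell}$, and the inner vertices of their path are the points of
$-S$ in $[\frac r2,\frac r2+h-\ell]$. Since $\ell-S=S$, the translation by $\ell$
carries these onto the points of $S$ in $[\frac r2+\ell,\frac r2+h]$. This interval
completes $J$ to an interval of length $h$, so it contains $2-k$ points of $S$.
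\end{proof}

\section{Periodic and escape orbits}\label{section:Orbits}

In this section we apply lemma \ref{lemma:Key} to every second interval at once, and
deduce theorem \ref{thm:Main}.
A vertex in $\Delta_j$ is \textit{odd} or \textit{even} according to the parity of
$j$, and a cycle has \textit{type} $(p,q)$ if it has $p$ odd and $q$ even vertices.
Let $g=\gcd(a,b)$. We call the pair $(a,b)$ \textit{stable} if all components of
$\Gamma(a,b)$ are cycles, and all but finitely many have type $(2a/g,2b/g)$. We call
it \textit{unstable} if $\Gamma(a,b)$ has no cycles.

\begin{proposition}\label{prop:Reduction}
Let $(a,b)$ be a pair with $a,b>0$. If one of the pairs
$$
(a,\,|b-2a|),\hskip 40pt (|a-2b|,\,b)
$$
is stable (respectively, unstable), then so is $(a,b)$.
\end{proposition}

\begin{proof}
We begin with the first pair. Write $b'=|b-2a|=\epsilon(b-2a)$, where $\epsilon=1$ if
$b\geqslant 2a$ and $\epsilon=-1$ otherwise.
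Apart from the edges of the $0$th block, which is $\Delta_1$, the edges of
$\Gamma(a,b)$ are partitioned among the graphs $G_\ell$ of the triples
$(\Delta_{j-1},\Delta_j,\Delta_{j+1})$, $j=2,4,\ldots$. The outer vertices of these
graphs are odd, and the inner ones are even. From (\ref{eq:Lengths}) we have
$$
\ell=\frac{jb}{2},\hskip 25pt
h=\frac{(j-1)a}{2}+\frac{(j+1)a}{2}=ja,\hskip 25pt
\epsilon(\ell-h)=\frac{jb'}{2}.
$$
So the same case of lemma \ref{lemma:Key} applies for every $j$, and it leads to the
corresponding triple of $\Gamma(a,b')$.

Match the odd vertices of $\Gamma(a,b)$ with those of $\Gamma(a,b')$ by translating
each interval of odd index onto its counterpart, and then reflecting it if
$\epsilon=-1$. This matching preserves the edges of the $0$th block. By the lemma, it
also sends the two ends of each path in a triple to the two ends of a path in the
corresponding triple. In either graph, every component is a concatenation of such
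edges and finite paths. We obtain a bijection between the components of the two
graphs, under which cycles correspond to cycles.

Only finitely many cycles meet $\Delta_1$. Any other cycle of $\Gamma(a,b)$, of type
$(p,q)$, is cut by its odd vertices into $p$ paths. On each of them the number $k$ of
even vertices is replaced by $\epsilon(k-2)$, so the corresponding cycle of
$\Gamma(a,b')$ has type $(p,\epsilon(q-2p))$. This equals $(2a/g,2b'/g)$ if and only
if $(p,q)=(2a/g,2b/g)$. Since $\gcd(a,b')=g$, the claim follows.

For the second pair, exchange the roles of odd and even, and use the triples with
$j=1,3,\ldots$. Now $\ell=ja/2$ and $h=jb$, also for $j=1$, where $|\Delta_0|=0$.
These triples account for all the edges, and the same argument applies, with no block
to set aside.
\end{proof}

\medskip
\noindent{\sc Completion of the proof of Theorem \ref{thm:Main}.}
We show by induction on $a+b$ that $(a,b)$ is stable if $(a+b)/g$ is odd, and unstable
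if $(a+b)/g$ is even.

If $b=0$ or $a=0$, then $(a+b)/g=1$. Both blocks containing a vertex of $\Delta_j$
coincide with $\Delta_j$, so every component is a cycle with two vertices. Its type
is $(2,0)$ if $b=0$, and $(0,2)$ if $a=0$. The pair is stable.

If $a=b$, then $(a+b)/g=2$. Since $|\Delta_j|<|\Delta_{j+1}|$, the reflection of the
$j$th block sends $\Delta_j$ into $\Delta_{j+1}$. Every vertex thus has a neighbour on
its right, and no component is finite. The pair is unstable.

If $0<a<b$, then $|b-2a|<b$, and if $0<b<a$, then $|a-2b|<a$. So in all remaining
cases one of the substitutions of proposition \ref{prop:Reduction} lowers $a+b$. It
preserves $g$ and the parity of $(a+b)/g$, and the induction is complete.

Now take $(a,b)$ as in (\ref{eq:ab}), and recall that every orbit of $\mathcal{F}$
meets $\Z_+$. If $\overline\alpha$ is odd, then all components of $\Gamma(a,b)$ are
cycles, and all but finitely many have $2(a+b)/g=2\overline\alpha$ vertices. By
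section \ref{section:Graph}, this is the first statement of the theorem.
If $\overline\alpha$ is even, then $\F$ has no periodic orbit, and hence neither has
$\mathcal{F}$. As $\mathcal{F}$ is invertible, an orbit visits each lattice point at
most once, and so it tends to infinity as $t\to\pm\infty$. \hfill$\Box$
\bigskip

The exceptions allowed in theorem \ref{thm:Main} do occur. For $\alpha=6$ and
$\beta=1$ we have $\overline\alpha=3$, whereas $\F$ exchanges $0$ and $4$.

\end{document}
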